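\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\vpi}{\boldsymbol{\pi}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\eye}{\mathbf{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Self-Repellent Random Walks on Directed Graphs --\\ Optimal Sampling Error at Every Strength of Repellence}
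\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-repellent random walk (SRRW) of Doshi, Hu and Eun modifies a Markov chain so that it avoids nodes visited more often than a target distribution prescribes. Its convergence and its central limit theorem (CLT) are known for a reversible base chain and a fixed repellence strength $\alpha$, conditionally on a stability assumption. We remove all three restrictions. For every irreducible base chain on a finite set, we prove a sub-Gaussian bound on the empirical distribution that is uniform in the time $n$ and in $\alpha\in[0,\infty]$. The resulting mean square error is of order $1/(n(1+\alpha))+1/n^2$, and this order is exact. We also prove the CLT, show that its covariance decreases in the Loewner order without reversibility, and allow $\alpha$ to vary with time. When $\alpha_n\to\infty$ and $\alpha_n=o(n)$, a CLT holds at the faster rate $\sqrt{n\alpha_n}$. For $\alpha_n=n\log(n+1)$ the error is $O(1/n)$ almost surely, which no sampler can improve. The main tool is a Lyapunov function that needs no formula for the stationary distribution of the nonlinear kernel.
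\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) sampler on a graph typically estimates its target with an error of order $n^{-1/2}$ after $n$ steps. A walker that remembers its visits can do better by steering towards the nodes it has neglected. Doshi, Hu and Eun~\cite{DHE23} built a sampler on this idea, the \emph{self-repellent random walk} (SRRW), and showed that its asymptotic variance is $O(1/\alpha)$, where $\alpha$ is the strength of repellence. Their theorems assume that the empirical distribution stays away from the boundary of the simplex, and they leave the proof of this open. The theorems also require a reversible base chain. Finally, they let $n\to\infty$ with $\alpha$ fixed, so they do not say what a large $\alpha$ achieves with a given number of samples. This paper addresses these three points together.

Let $\mP=[P_{ij}]$ be an irreducible transition matrix on $\cN=\{1,\dots,N\}$ with stationary distribution $\vmu$. We assume neither reversibility nor aperiodicity. We exclude only the trivial case of a permutation matrix, where the walker goes round a cycle deterministically. A pair $(i,j)$ with $P_{ij}>0$ is an \emph{edge}, and $\cN(i)=\{j:P_{ij}>0\}$.

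\paragraph{The SRRW transition kernel:}
Fix a node $X_1$ and a probability vector $\vnu$ with positive entries. The empirical distribution and the law of the next step are
\begin{equation}\label{eq:kernel}
\vx_n=\frac1n\Big(\vnu+\sum_{t=2}^n\boldsymbol\delta_{X_t}\Big),\qquad
\prob(X_{n+1}=j\mid\cF_n)=\frac{P_{X_nj}\,(x_n(j)/\mu_j)^{-\alpha_n}}{\sum_kP_{X_nk}\,(x_n(k)/\mu_k)^{-\alpha_n}},
\end{equation}
where $\cF_n=\sigma(X_1,\dots,X_n)$. For $\alpha_n\equiv\alpha\in[0,\infty)$ this is the process of~\cite{DHE23}, with time shifted by one. We also allow $\alpha=\infty$, defined as the limit of \eqref{eq:kernel}. The walker then moves to an out-neighbour that minimizes $x_n(j)/\mu_j$, and $\mP$ only breaks ties.

\paragraph{Our Contribution:}
\begin{enumerate}
\item We prove a concentration inequality whose constants do not depend on $\alpha$ (Theorem~\ref{thm:main}). It gives $\vx_n\to\vmu$ almost surely, so the stability assumption A1 of~\cite{DHE23} always holds. It also gives
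\[
\E\|\vx_n-\vmu\|_1^2\le C\Big(\frac1{n(1+\alpha)}+\frac1{n^2}\Big)\qquad\text{for all }n\ge1,\ \alpha\in[0,\infty],
\]
and we prove a matching lower bound (Corollary~\ref{cor:sharp}).
\item We prove the CLT for every irreducible $\mP$, with an explicit covariance $\mV(\alpha)$ (Theorem~\ref{thm:clt}). This covariance decreases strictly in the Loewner order and is $O(1/\alpha)$ (Corollary~\ref{cor:order}).
\item The concentration inequality and the CLT extend to time-varying $\alpha_n$, which~\cite{DHE23} studied by simulation only. If $\alpha_n\to\infty$ and $\alpha_n=o(n)$, the CLT holds with normalization $\sqrt{n\alpha_n}$. If $\alpha_n=n\log(n+1)$ or $\alpha=\infty$, the error is $O(1/n)$ almost surely.
\end{enumerate}

\paragraph{Related Works:}
The closest results are Theorems 4.1 and 4.2 of~\cite{DHE23}. Hu, Doshi and Eun~\cite{HDE24} extended them to weighted empirical measures and to stochastic optimization, still assuming reversibility and stability. Hu, Ma and Eun~\cite{HME25} name reversibility as a limitation of the SRRW. They avoid it with a different algorithm, which adapts the target instead of the kernel, and they prove a $\sqrt n$ CLT for fixed $\alpha$. Our results show that the original kernel does not need reversibility.

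Rates faster than $n^{-1/2}$ are known for other walks. Ding and Anantharam~\cite{DA26} obtain an almost sure error $O(\sqrt{\log n}/n)$ for any irreducible $\mP$, using a true self-avoiding walk with a counter on every directed edge. The deterministic rotor walk has error $O(1/n)$; see Holroyd and Propp~\cite{HP10}. In both, each node balances its own outgoing edges, independently of the other nodes. The SRRW keeps one counter per node, and all in-neighbours of that node share it, so the analysis does not split in this way. With $\alpha_n=n$ it matches the rate of~\cite{DA26} for node frequencies, and with $\alpha_n=n\log(n+1)$ it removes the logarithm. The case $\alpha=\infty$ is a weighted form of the node counting rule for graph exploration~\cite{KSL01}.

We borrow two standard techniques. Fluid limits as a route to stability come from queueing theory~\cite{Dai95}, and Poisson equation correctors come from stochastic approximation~\cite{BMP90}. The new ingredient is the Lyapunov function of Lemma~\ref{lem:lyap}.

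\paragraph{Structure of the paper:}
Section~\ref{sec:setup} fixes notation and linearizes the iteration near $\vmu$. Section~\ref{sec:fluid} treats the deterministic dynamics that govern larger deviations. Section~\ref{sec:main} states the main results, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Algorithmic setup}\label{sec:setup}

\subsection{Preliminaries}

\paragraph{Basic Notations:}
For $f,g:\cN\to\R$ put $\ip fg=\sum_i\mu_if(i)g(i)$ and $|f|=\max_i|f(i)|$. A star denotes the adjoint for this inner product. Let $\mD_{\vmu}=\mathrm{diag}(\vmu)$ and $M=1/\min_i\mu_i$, and let $p_*$ be the least positive entry of $\mP$. Let $H=\{f:\ip f1=0\}$. By irreducibility,
\begin{equation}\label{eq:dir}
\ip f{(\eye-\mP)f}=\tfrac12\sum_{i,j}\mu_iP_{ij}(f(i)-f(j))^2>0\qquad\text{for }f\in H\setminus\{0\}.
\end{equation}
In particular $\eye-\mP$ and $\eye-\mP^*$ are invertible on $H$.

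\paragraph{Schedules:}
Throughout, the schedule $(\alpha_n)$ is either \emph{constant} or \emph{regular}. Regular means that $\alpha_n\in(0,\infty)$, that $\alpha_n$ has a limit in $[0,\infty]$, and that for some $\rho<\infty$
\begin{equation}\label{eq:reg}
|\log\alpha_t-\log\alpha_s|\le\rho\log(t/s)\qquad\text{for all }s\le t.
\end{equation}
The same inequality then holds for $1+\alpha_t$. Examples are all powers of $n$, the schedule $n\log(n+1)$, and the two sigmoid schedules simulated in~\cite{DHE23}. For constant schedules we set $\rho=0$. Write
\[
\beta_n=\alpha_n/n,\qquad\gamma_n=(1+\alpha_n)/n.
\]
Positive constants $c,C,\dots$ may depend on $\mP$ and, for a regular schedule, on that schedule. \emph{They never depend on $n$, $\vnu$, $X_1$, or the value of a constant $\alpha$.} We take $\alpha_n$ finite unless $\alpha=\infty$ is explicitly included.

\subsection{SRRW iteration and its linearization}

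Define the \emph{levels} $y_n(i)=nx_n(i)/\mu_i$ and the \emph{discrepancy} $h_n=y_n-n\in H$. With $g_j=\mathbf 1_{\{j\}}/\mu_j-1\in H$ we have $h_{n+1}=h_n+g_{X_{n+1}}$, and
\begin{equation}\label{eq:basic}
1\le|h_{n+1}-h_n|\le M,\qquad|h_n|\le Mn,\qquad\frac{|h_n|}{Mn}\le\|\vx_n-\vmu\|_1\le\frac{|h_n|}n.
\end{equation}
Put $q_j=(\eye-\mP^*)^{-1}g_j\in H$, $\bar q_i=\sum_jP_{ij}q_j$ and $d_{ij}=q_j-\bar q_i$. Define
\[
\mU_if=\sum_jP_{ij}\ip{d_{ij}}f\,d_{ij},\qquad\mU=\sum_i\mu_i\mU_i,\qquad\mA=\mU(\eye-\mP).
\]
Let $H_0\subseteq H$ be the span of the $d_{ij}$ over all edges. It is the range of the positive semi-definite operator $\mU$, so $\|f\|^2=\ip f{\mU^{-1}f}$ defines a norm on $H_0$.

\begin{lemma}\label{lem:alg}
On $H$ we have $\mU=(\eye-\mP^*)^{-1}(\eye-\mP^*\mP)(\eye-\mP)^{-1}\neq0$. Moreover:
\begin{enumerate}
\item[(a)] The process $\hat h_t=h_t+\bar q_{X_t}$ satisfies $\hat h_{t+1}-\hat h_t=d_{X_tX_{t+1}}$. Hence $h_t$ is always within distance $C$ of $H_0$.
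\item[(b)] If $f\in H_0$ is constant on each set $\cN(i)$, then $f=0$.
\item[(c)] There is $a\in(0,1/2]$ such that, on $H_0$, $\|\eye-\beta\mA\|\le1-a\beta$ for all small $\beta\ge0$, and $\|e^{-\tau\mA}\|\le e^{-a\tau}$ for all $\tau\ge0$.
\end{enumerate}
\end{lemma}

The space $H_0$ can be smaller than $H$, for instance on a bipartite graph. Part (a) says that the graph itself controls the missing directions.

\begin{lemma}\label{lem:lin}
There are an adapted process $z_t\in H_0$ with $|z_t-h_t|\le C(1+\gamma_t|h_t|)$ and martingale differences $\xi_{t+1}\in H_0$ with $|\xi_{t+1}|\le C$ such that, on the event $\cE_t=\{\gamma_t(1+|h_t|)\le1/2\}$,
\[
z_{t+1}=(\eye-\beta_t\mA)z_t+\xi_{t+1}+\beta_t\zeta_t,\qquad\zeta_t\in H_0,\quad|\zeta_t|\le C(1+\gamma_t|h_t|^2).
\]
On $\cE_t$, the conditional covariance operator $f\mapsto\E[\ip{\xi_{t+1}}f\xi_{t+1}\mid\cF_t]$ equals $\mU_{X_t}+O(\gamma_t(1+|h_t|))$.
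\end{lemma}

\section{Global convergence of the fluid limits}\label{sec:fluid}

For large $\alpha$, the linearization covers only a very small neighbourhood of $\vmu$. Outside it we need deterministic dynamics that make sense at every strength, including infinity. For $\theta\in(0,\infty)$ define the soft minimum
\[
\psi_i^\theta(f)=-\frac1\theta\log\sum_jP_{ij}e^{-\theta f(j)},
\]
with limiting cases $\psi_i^0(f)=\mP f(i)$ and $\psi_i^\infty(f)=\min_{\cN(i)}f$. It is concave, nondecreasing and $1$-Lipschitz in $f$. It commutes with adding constants, and it is nonincreasing in $\theta$.

Let $Y(s)\in\R^N$ be Lipschitz on a compact interval, with $\ip{Y(s)}1=s$. Put $\phi_i=\log Y_i$ in the \emph{logarithmic} case, where we require $Y>0$, and $\phi_i=Y_i$ in the \emph{linear} case. Put $\psi_i=\psi_i^\theta(\phi)$. We call $Y$ a \emph{fluid trajectory of strength $\theta\in[0,\infty]$} if there are probability distributions $F(s)$ on the edges such that, for almost every $s$,
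\begin{gather}
\pi_i:=\sum_jF_{ij}=\sum_jF_{ji},\qquad Y_i'=\pi_i/\mu_i,\label{eq:flow}\\
F_{ij}=\pi_iP_{ij}e^{-\theta(\phi_j-\psi_i)}\quad\text{if }\theta<\infty,\qquad F_{ij}(\phi_j-\psi_i)=0\quad\text{if }\theta=\infty.\label{eq:route}
\end{gather}
In the logarithmic case with $\theta=\alpha<\infty$, the vector $\vx=\mD_{\vmu}Y(s)/s$ solves the mean-field ODE $\dot\vx=\vpi(\vx)-\vx$ of~\cite{DHE23} in the time $\log s$. The Lyapunov function used there is the normalizing constant in a formula for $\vpi(\vx)$ that comes from detailed balance. The following one uses only the conservation of flow \eqref{eq:flow}.

\begin{lemma}\label{lem:lyap}
Let $b_i=\mu_iY_i$ in the logarithmic case and $b_i=\mu_i$ in the linear case. Put $w_i=\phi_i-\psi_i$ and $\omega(x)=x-1-\log x\ge0$. Along a fluid trajectory, almost everywhere,
\[
\sum_i\pi_iw_i\le0,\qquad-\sum_ib_iw_i'=\Delta:=\sum_{F_{ij}>0}F_{ij}\,\omega\Big(\frac{\phi_j'}{\phi_i'}\Big)+\sum_{\pi_i=0}b_i\psi_i'\ \ge0.
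\]
Consequently $\Phi=\sum_ib_iw_i$ is nonincreasing. In the linear case $\Phi'=-\Delta$.
\end{lemma}

\begin{theorem}\label{thm:fluid}
\begin{enumerate}
\item[(a)] A logarithmic trajectory on $[s_0,1]$, of any strength, with $\min_iY_i(s_0)\ge\varepsilon_0s_0$ satisfies $|Y(1)-1|^2\le Cs_0\log(M/\varepsilon_0)$.
\item[(b)] For each $\kappa\in(0,\infty)$ there is $T=T(\kappa,\mP)$ with the following property. Let $Y$ be a linear trajectory on $[0,T]$ of strength $\theta\in[\kappa,\infty]$, and suppose that $h(s)=Y(s)-s$ stays in $H_0$. If $|h(0)|\le2$, then $|h(T)|<1$.
\end{enumerate}
\end{theorem}

After rescaling, part (a) shows that every interior solution of the mean-field ODE converges to $\vmu$, whether or not $\mP$ is reversible.

\section{Main results -- Concentration, CLT and covariance ordering}\label{sec:main}

\begin{theorem}[Uniform concentration]\label{thm:main}
Let the schedule be regular or a constant $\alpha\in[0,\infty]$. There are $c,C,u_0>0$ such that
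\[
\prob(|h_n|>u)\le C\exp\Big(-c\,\frac{1+\alpha_n}{n}\,u^2\Big)\qquad\text{for all }n\ge1,\ u\ge u_0.
\]
For constant schedules, $c,C,u_0$ depend only on $\mP$. For $\alpha=\infty$ the right side is read as $0$.
\end{theorem}

\begin{corollary}[Almost sure convergence to $\vmu$]\label{cor:as}
Put $e_n=(n(1+\alpha_n))^{-1/2}$. For every $p\ge1$,
\[
\big(\E\|\vx_n-\vmu\|_1^p\big)^{1/p}\le C_p\Big(e_n+\frac1n\Big),\qquad
\|\vx_n-\vmu\|_1=O\Big(e_n\sqrt{\log n}+\frac1n\Big)\quad\text{a.s.}
\]
In particular $\vx_n\to\vmu$, and $\{\vx_n\}$ almost surely lies in a compact subset of the interior of the simplex.
\end{corollary}

To state the CLT, put $\mS(\tau)=e^{-\tau\mA}\mU e^{-\tau\mA^*}$, which decays exponentially by Lemma~\ref{lem:alg}(c). Define
\begin{equation}\label{eq:V}
\mV(\alpha)=\mD_{\vmu}\int_0^\infty e^{-\tau}\mS(\alpha\tau)\,d\tau,\qquad\mV_\infty=\mD_{\vmu}\int_0^\infty\mS(\tau)\,d\tau.
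\end{equation}

\begin{theorem}[Central Limit Theorem]\label{thm:clt}
Suppose that $\alpha_n\to\alpha\in[0,\infty]$ and $\alpha_n/n\to0$. Here either $(\alpha_n)$ is a regular schedule, or, for each $n$, the vector $\vx_n$ comes from a run with constant strength $\alpha_n$ and arbitrary initial conditions. Then, in distribution and with all moments,
\[
\sqrt n(\vx_n-\vmu)\to N(0,\mV(\alpha))\quad\text{if }\alpha<\infty,\qquad
\sqrt{n\alpha_n}(\vx_n-\vmu)\to N(0,\mV_\infty)\quad\text{if }\alpha=\infty.
\]
\end{theorem}

For reversible $\mP$ we have $\mU=(\eye+\mP)(\eye-\mP)^{-1}$ and $\mA=\eye+\mP$ on $H$. Let $\lambda_1,\dots,\lambda_{N-1}$ be the eigenvalues of $\mP$ on $H$, and let $\vu_i$ be corresponding left eigenvectors, orthonormal for $\mD_{\vmu}^{-1}$. Then \eqref{eq:V} becomes
\[
\mV(\alpha)=\sum_{i<N}\frac{1}{1+2\alpha(1+\lambda_i)}\,\frac{1+\lambda_i}{1-\lambda_i}\,\vu_i\vu_i^T,\qquad
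\mV_\infty=\sum_{i<N,\ \lambda_i\ne-1}\frac{\vu_i\vu_i^T}{2(1-\lambda_i)}.
\]
The first formula is the one in~\cite{DHE23}. Their covariance ordering also survives without reversibility.

\begin{corollary}[Ordering of asymptotic covariance]\label{cor:order}
If $\alpha>\alpha'\ge0$, then $\mV(\alpha')-\mV(\alpha)$ is positive semi-definite and nonzero. As $\alpha\to\infty$, $\alpha\mV(\alpha)$ increases to $\mV_\infty$ in the Loewner order.
\end{corollary}

\begin{corollary}[Exact order of the error]\label{cor:sharp}
There are $c,C>0$, depending only on $\mP$, such that for every constant $\alpha\in[0,\infty]$ and every $n\ge1$,
\[
c\Big(\frac1{n(1+\alpha)}+\frac1{n^2}\Big)\le\max_{t\in\{n,n+1\}}\E\|\vx_t-\vmu\|_1^2\le C\Big(\frac1{n(1+\alpha)}+\frac1{n^2}\Big).
\]
\end{corollary}

The $1/n^2$ term of the lower bound holds for every sampler, by \eqref{eq:basic}. The maximum over two times allows for $\vx_n$ being equal to $\vmu$ at special times.

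\paragraph{SRRW for MCMC sampling:}
For any $\mathbf g\in\R^N$, the estimator $n^{-1}\sum_{t\le n}g(X_t)$ differs from $\mathbf g^T\vx_n$ by $O(1/n)$. It therefore inherits the bounds of Corollary~\ref{cor:as} and the CLT, with variance $\mathbf g^T\mV(\alpha)\mathbf g$ or $\mathbf g^T\mV_\infty\mathbf g$. With a budget of $n$ samples, the mean square error of $\vx_n$ falls like $1/(1+\alpha)$ until $\alpha$ is of order $n$. It has then reached the optimal order $n^{-2}$, and a further increase of $\alpha$ costs at most a constant factor.

\section{Conclusion}\label{sec:concl}

The SRRW samples correctly from every irreducible finite chain, with no stability assumption. Its error is now determined up to constants, jointly in the running time and the strength of repellence. The constants in Theorem~\ref{thm:main} come partly from compactness and are not explicit, and we do not know whether they are polynomial in $N$ and the hitting times of $\mP$. We have not treated the self-attractive range $\alpha<0$.

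\appendix

\section{Proof of results in Section~\ref{sec:setup}}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
For $f\in H$ we have $\ip{g_j}f=f(j)$. Since $(\eye-\mP^*)d_{ij}=g_j-\sum_kP_{ik}g_k$, this gives
\begin{equation}\label{eq:d}
\ip{d_{ij}}{(\eye-\mP)f}=f(j)-\mP f(i).
\end{equation}
Hence
\[
\ip{(\eye-\mP)f}{\mU(\eye-\mP)f}=\sum_{i,j}\mu_iP_{ij}(f(j)-\mP f(i))^2=\ip f{(\eye-\mP^*\mP)f},
\]
which is the formula for $\mU$. This form vanishes identically only if every row of $\mP$ is a point mass, the case we excluded.

(a) Both $\sum_jP_{ij}g_j$ and $\mP^*g_i$ take the value $P_{ik}/\mu_k-1$ at $k$. So $\bar q_i=\mP^*q_i$ and $q_i-\bar q_i=g_i$. A step from $i$ to $j$ therefore changes $\hat h$ by $g_j+\bar q_j-\bar q_i=d_{ij}$.

(b) By \eqref{eq:d}, $(\eye-\mP)f$ is orthogonal to $H_0$, and so to $f$. Now use \eqref{eq:dir}.

(c) By \eqref{eq:dir}, we can choose $a\le1/2$ with $\ip f{(\eye-\mP)f}\ge2a\|f\|^2$ on $H_0$. For $f\in H_0$ and small $\beta$,
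\[
\|f-\beta\mA f\|^2=\|f\|^2-2\beta\ip f{(\eye-\mP)f}+\beta^2\|\mA f\|^2\le(1-a\beta)^2\|f\|^2.
\]
The bound on $e^{-\tau\mA}=\lim_k(\eye-\tau\mA/k)^k$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $\mA_i=\mU_i(\eye-\mP)$. By \eqref{eq:d}, $\mA_if=\sum_jP_{ij}(f(j)-\mP f(i))d_{ij}$ for $f\in H$. Since $\sum_i\mu_i(\mA_i-\mA)=0$, we can solve the Poisson equation entry by entry. This gives linear maps $\mB_i:H\to H_0$ with $\mB_i-\sum_jP_{ij}\mB_j=\mA_i-\mA$. Set
\[
z_t=\hat h_t-\hat h_1-\beta_t\mB_{X_t}h_t,\qquad\xi_{t+1}=\mathbf 1_{\cE_t}\big(z_{t+1}-\E[z_{t+1}\mid\cF_t]\big).
\]
Then $z_t\in H_0$ by Lemma~\ref{lem:alg}(a), and the bound on $z_t-h_t$ is immediate.

Work on $\cE_t$, and write $i,h,\beta,\gamma$ for $X_t,h_t,\beta_t,\gamma_t$. Since $|h|/t\le1/2$, the exponent $\alpha_t\log(1+h(j)/t)$ equals $\beta h(j)+O(\beta|h|^2/t)$, and its modulus is at most $2\beta|h|\le1$. Expanding \eqref{eq:kernel},
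\begin{equation}\label{eq:exp}
\prob(X_{t+1}=j\mid\cF_t)=P_{ij}\big(1-\beta(h(j)-\mP h(i))+O(\beta\gamma|h|^2)\big)=P_{ij}+O(\beta|h|).
\end{equation}
As $\sum_jP_{ij}d_{ij}=0$, we obtain
\[
\E[\hat h_{t+1}-\hat h_t\mid\cF_t]=-\beta\mA_ih+O(\beta\gamma|h|^2).
\]
Next, $\beta_{t+1}=\beta(1+O(1/t))$ by \eqref{eq:reg}. So \eqref{eq:basic} gives $\beta_{t+1}\mB_jh_{t+1}=\beta\mB_jh+O(\beta)$, and
\[
\E[\beta_{t+1}\mB_{X_{t+1}}h_{t+1}\mid\cF_t]-\beta\mB_ih=-\beta(\mA_i-\mA)h+O(\beta+\beta^2|h|^2).
\]
Subtracting, $\E[z_{t+1}-z_t\mid\cF_t]=-\beta\mA h+O(\beta(1+\gamma|h|^2))$. Since $\mA h=\mA z_t+O(1)$, this is the stated recursion. The same estimates give $\xi_{t+1}=d_{iX_{t+1}}+O(\gamma(1+|h|))$. Together with \eqref{eq:exp}, this proves the boundedness of $\xi_{t+1}$ and the covariance formula.
\end{proof}

\section{Proof of results in Section~\ref{sec:fluid}}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
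The functions $\phi_i$ and $\psi_i$ are Lipschitz and nondecreasing. Fix an interior time at which they are all differentiable and \eqref{eq:flow}--\eqref{eq:route} hold. We claim that
\begin{equation}\label{eq:two}
\sum_jF_{ij}\phi_j\le\pi_i\psi_i,\qquad\sum_jF_{ij}\phi_j'=\pi_i\psi_i'.
\end{equation}
For $\theta<\infty$, the numbers $K_{ij}=P_{ij}e^{-\theta(\phi_j-\psi_i)}$ form the gradient of the concave function $\psi_i^\theta$ at $\phi$. The identity is then the chain rule. The inequality is the tangent inequality $0=\psi_i^\theta(0)\le\psi_i^\theta(\phi)-\sum_jK_{ij}\phi_j$. For $\theta=\infty$, if $F_{ij}>0$ then the nonnegative function $\phi_j-\psi_i$ vanishes at this time, and hence so does its derivative. This proves \eqref{eq:two}.

Sum the inequality in \eqref{eq:two} over $i$ and use $\sum_iF_{ij}=\pi_j$. This gives $\sum_i\pi_iw_i\le0$.

In both cases $b_i\phi_i'=\pi_i$. So $\sum_ib_i\phi_i'=1$, and $\phi_i',\phi_j'>0$ whenever $F_{ij}>0$. By the identity in \eqref{eq:two},
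\begin{equation}\label{eq:bw}
b_iw_i'=\sum_{j:F_{ij}>0}F_{ij}\Big(1-\frac{\phi_j'}{\phi_i'}\Big)\quad\text{if }\pi_i>0,\qquad b_iw_i'=-b_i\psi_i'\quad\text{if }\pi_i=0.
\end{equation}
The two marginals of $F$ agree, so $\sum_{F_{ij}>0}F_{ij}\log(\phi_j'/\phi_i')=0$. Summing \eqref{eq:bw} therefore gives $\sum_ib_iw_i'=-\Delta$. Finally, $b_i'=\pi_i$ in the logarithmic case and $b_i'=0$ in the linear case. Hence $\Phi'=\sum_i\pi_iw_i-\Delta$ in the first and $\Phi'=-\Delta$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
(a) At time $s_0$ we have $\sum_ib_i=s_0$ and $\varepsilon_0s_0\le Y_i\le Ms_0$. Thus $\Phi(1)\le\Phi(s_0)\le s_0\log(M/\varepsilon_0)$. At time $1$, we use $\psi_i\le\mP\phi(i)$ and $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ to get
\[
\Phi(1)\ge\sum_{i,j}\mu_iP_{ij}\Big(Y_i\log\frac{Y_i}{Y_j}-Y_i+Y_j\Big)\ge\sum_{i,j}\mu_iP_{ij}\big(\sqrt{Y_i}-\sqrt{Y_j}\big)^2.
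\]
By irreducibility, $\max_i\sqrt{Y_i}-\min_i\sqrt{Y_i}\le C\sqrt{\Phi(1)}$. Since $\min_iY_i\le1\le\max_iY_i\le M$, the claim follows.

(b) Here $\Phi(s)=\Phi_\theta(h(s))$, where $\Phi_\theta(f)=\sum_i\mu_i(\mP f(i)-\psi_i^\theta(f))$. We have $0\le\Phi_\kappa(f)\le\Phi_\theta(f)\le2|f|$. By the equality case of Jensen's inequality, $\Phi_\kappa(f)=0$ only if $f$ is constant on each $\cN(i)$. So Lemma~\ref{lem:alg}(b) gives
\[
\eta:=\min\{\Phi_\kappa(f):f\in H_0,\ |f|=1\}>0.
\]
By convexity, $\Phi_\kappa(f)\ge\eta|f|$ for $f\in H_0$ with $|f|\ge1$. Since $\Phi(s)\le\Phi(0)\le4$, we have $|h(s)|\le R:=\max(1,4/\eta)$ and $|w(s)|\le2R$ throughout. Also $\int_0^T\Delta\le4$.

Suppose that $|h(T)|\ge1$. Then $\Phi\ge\eta$ on $[0,T]$. By Lemma~\ref{lem:lyap},
\[
\Phi\le\sum_i(\mu_i-\pi_i)w_i=-\ip{h'}w.
\]
Integrating by parts,
\[
\eta T\le4R^2+R\int_0^T\sum_i\mu_i|w_i'|\,ds.
\]
For each $\varepsilon>0$ there is $C_\varepsilon\ge1$ with $|1-x|\le\varepsilon+C_\varepsilon\omega(x)$ for all $x>0$. So \eqref{eq:bw} gives $\sum_i\mu_i|w_i'|\le\varepsilon+C_\varepsilon\Delta$. With $\varepsilon=\eta/(2R)$ we obtain $\eta T/2\le4R^2+4RC_\varepsilon$. This fails once $T$ exceeds a number depending only on $\kappa$ and $\mP$.
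\end{proof}

\section{Proof of results in Section~\ref{sec:main}}

We bound $\prob(|h_n|>u)$ separately in three regimes: $u$ of order $n$; smaller $u$ with $\gamma_nu$ bounded below; and $\gamma_nu$ small. In the last two, we show that a deviation at time $n$ almost always comes from a less likely deviation at an earlier time.

We use two standard facts. The first is Azuma's maximal inequality: a real martingale started at $0$, with $\ell$ increments bounded by $1$, leaves $[-x,x]$ with probability at most $2e^{-x^2/(2\ell)}$. The second is the martingale CLT~\cite[Corollary 3.1]{HH80}: if the increments of a martingale array are bounded by a deterministic $o(1)$, and their summed conditional covariances converge in probability to a constant matrix, then the sums are asymptotically centred normal with that covariance.

\subsection{The two nonlinear regimes}

Fix $L\ge2$. Consider times $n/L\le m<n$ and a scale $r\ge1$ with $n-m\le Lr$. For $m\le t\le n$ put
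\[
\varphi_t=\frac nr\log\frac{y_t}n,\qquad\theta_t=\frac{\alpha_tr}n.
\]
The step from $X_t$ to $j$ has probability proportional to $P_{X_tj}e^{-\theta_t\varphi_t(j)}$, and $\theta_t\ge L^{-\rho}\theta_n$. Given $\delta\in(0,1)$, call step $t$ \emph{wrong} if $\varphi_t(X_{t+1})>\min_{\cN(X_t)}\varphi_t+\delta$. Given $\cF_t$, step $t$ is wrong with probability at most $e^{-\theta_t\delta}/p_*$, and it is not wrong with probability at least $p_*$.

Define a set of paths $G_\delta$ as follows.
\begin{itemize}
\item If $\theta_n\le\delta^{-3}$, require $\big|\sum_{t=m}^s(\mathbf 1_{\Gamma_t}-\prob(\Gamma_t\mid\cF_t))\big|\le\delta r$ for all $m\le s<n$. This is required for each of the sequences $\Gamma_t=\{X_t=i,X_{t+1}=j\}$ and $\Gamma_t=\{X_t=i,\text{ step $t$ is not wrong}\}$, where $i,j\in\cN$.
\item If $\theta_n>\delta^{-3}$, require that at most $\delta r$ of the steps $m,\dots,n-1$ are wrong.
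\end{itemize}

\begin{lemma}\label{lem:good}
If $\delta$ is small enough in terms of $L$, then $\prob(G_\delta^c)\le Ce^{-c(1+\theta_n)r}$, where $c,C$ may also depend on $\delta$ and $L$.
\end{lemma}

\begin{proof}
In the first case, Azuma's inequality gives the bound $Ce^{-\delta^2r/(2L)}$, and $1+\theta_n\le2\delta^{-3}$. In the second case, $\varrho=e^{-\theta_n\delta L^{-\rho}}/p_*$ is less than $1$ for small $\delta$. A union bound over sets of $\lceil\delta r\rceil$ steps gives $2^{Lr}\varrho^{\delta r}$. Since $\theta_n\delta^2>1/\delta$, this is at most $\exp(-\theta_n\delta^2L^{-\rho}r/2)$ for small $\delta$.
\end{proof}

\paragraph{Passage to the limit.}
Take a sequence of paths in $G_\delta$ along which $\delta\to0$ and $r\to\infty$. The initial conditions, and the value of a constant $\alpha$, may vary along the sequence. Divide time, levels and the numbers of edge traversals by $r$. By the Arzel\`a--Ascoli theorem, the increments of the levels and of the traversal numbers converge uniformly along a subsequence to Lipschitz functions. Let $F_{ij}$ be the derivatives of the limiting traversal numbers. Entries to a node and exits from it differ by at most one, so \eqref{eq:flow} holds.

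Suppose also that, uniformly on some interval, $\theta_t\to\theta\in[0,\infty]$ and $\varphi_t$ converges to a continuous $\phi$. Then \eqref{eq:route} holds on that interval, for the following reasons. If $\theta<\infty$, the first case in the definition of $G_\delta$ eventually applies. The transition probabilities converge uniformly, and the martingale bounds give $F_{ij}=\pi_iP_{ij}e^{-\theta(\phi_j-\psi_i)}$. Now let $\theta=\infty$, and suppose that $\phi_j(s)>\psi_i(s)$ for an edge $(i,j)$. In a neighbourhood of $s$, a step from $i$ to $j$ is eventually wrong and has probability $o(1)$. In either case of the definition there are only $o(r)$ such steps, so $F_{ij}=0$ almost everywhere near $s$.

\begin{proposition}\label{prop:I}
For each $\varepsilon>0$ there are $n_0,c,C$ such that $\prob(|h_n|>\varepsilon n)\le Ce^{-c(1+\alpha_n)n}$ for $n\ge n_0$.
\end{proposition}

\begin{proof}
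Take $r=n$ and $m=\lceil n/L\rceil$, with $L$ chosen below. Then $\theta_t=\alpha_t$. By Lemma~\ref{lem:good}, it suffices to show that for all small $\delta$ and all $n\ge1/\delta$, every path in $G_\delta$ has $|h_n|\le\varepsilon n$. Suppose not, and take counterexamples with $\delta\to0$. Along a subsequence, $y_{\lfloor sn\rfloor}/n\to Y(s)$ uniformly on $[1/L,1]$, with $|Y(1)-1|\ge\varepsilon$. We may also assume that $\alpha_t$ converges in $[0,\infty]$, uniformly for $m\le t\le n$.

We first bound $Y$ from below. Fix an edge $(i,j)$ and a time $t$, and count the steps from $i$ during $[m,t)$ that are not wrong. Each enters a node $k$ whose level is at most $e^\delta y_t(j)$, and raises that level by $1/\mu_k$. So their number is at most
\[
\sum_k\big(\mu_ke^\delta y_t(j)+1\big)=e^\delta y_t(j)+N.
\]
There are at least $\mu_iy_t(i)-m-1$ visits to $i$ during $[m,t)$. On $G_\delta$, the number of these steps is therefore at least $p_*(\mu_iy_t(i)-m-1)-\delta n$. In the limit,
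\[
Y_j(s)\ge(p_*/M)Y_i(s)-1/L.
\]
Some node has $Y_i(s)\ge s$. Following paths of length less than $N$ from it gives $\min_jY_j(s)\ge2\varepsilon_0s-N/L$, where $2\varepsilon_0=(p_*/M)^N$. Hence $\min_jY_j(s)\ge\varepsilon_0s$ for $s\ge s_0:=N/(\varepsilon_0L)$.

Take $L$ large enough that $s_0<1$. On $[s_0,1]$ we have $\varphi_t\to\log Y$ uniformly, so $Y$ is a logarithmic fluid trajectory there. Theorem~\ref{thm:fluid}(a) gives $|Y(1)-1|^2\le C/L$, where $C$ depends only on $\mP$. Choosing $L>C/\varepsilon^2$ gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:II}
Let $\kappa>0$ and take $T$ from Theorem~\ref{thm:fluid}(b). For every small enough $\delta>0$ there are $c,C$ with the following property. If $1/\delta\le u\le\delta n$, $\beta_nu\ge\kappa$ and $m=n-\lceil Tu\rceil$, then $\gamma_m\ge\gamma_n/2$ and
\[
\prob(|h_n|>u,\ |h_m|\le2u)\le Ce^{-c\gamma_nu^2}.
\]
\end{proposition}

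\begin{proof}
For small $\delta$ the ratio $m/n$ is close to $1$, so \eqref{eq:reg} gives $\gamma_m\ge\gamma_n/2$. Take $r=u$ and $L=T+2$. Then $\theta_n=\beta_nu$ and $(1+\theta_n)r\ge\gamma_nu^2$. By Lemma~\ref{lem:good}, it suffices to show that for all small $\delta$, no path in $G_\delta$ has both $|h_m|\le2u$ and $|h_n|>u$.

Suppose not, and take counterexamples with $\delta\to0$. Then $u\to\infty$ and $u/n\to0$. By \eqref{eq:reg}, $\theta_t/\theta_n\to1$ uniformly. Along a subsequence, $\theta_t\to\theta\in[\kappa,\infty]$ and $(y_{m+\lfloor su\rfloor}-m)/u\to Y(s)$ uniformly on $[0,T]$. Since $|y_t-n|=O(u)$ for $m\le t\le n$, we have $\varphi_t=(y_t-n)/u+o(1)$, which converges to $Y-T$. The additive constant does not affect \eqref{eq:route}, so $Y$ is a linear fluid trajectory. By Lemma~\ref{lem:alg}(a), $h(s)=Y(s)-s$ lies in $H_0$. But $|h(0)|\le2$ and $|h(T)|\ge1$, contradicting Theorem~\ref{thm:fluid}(b).
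\end{proof}

\subsection{The linear regime}

Fix $\Lambda\ge1$. The \emph{$\Lambda$-window} ending at $n$ is $[m,n]$, where $m$ is the largest integer with $\sum_{t=m}^{n-1}\gamma_t\ge\Lambda$. We consider it as $\gamma_n\to0$, which forces $n\to\infty$. All estimates below are uniform over constant schedules.

Since $\gamma_t\ge1/t$, the window exists and $n/(m+1)\le e^\Lambda$. By \eqref{eq:reg}, uniformly in the window,
\begin{equation}\label{eq:win}
C_\Lambda^{-1}\le\frac{\gamma_t}{\gamma_n}\le C_\Lambda,\qquad n-m\le\frac{C_\Lambda}{\gamma_n},\qquad\sum_{t=m}^{n-1}\gamma_t\to\Lambda,\qquad\frac{1+\alpha_t}{1+\alpha_n}\to1.
\end{equation}
The last statement is clear for a constant schedule, and for a regular one with a finite limit. If a regular schedule tends to infinity, then $(n-m)/n\le C_\Lambda/(1+\alpha_n)\to0$, and \eqref{eq:reg} applies. It follows that
\begin{equation}\label{eq:ratio}
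\frac{\gamma_n}{\gamma_t}=(1+o(1))\frac tn=(1+o(1))\exp\Big(-\sum_{k=t}^{n-1}\frac1k\Big).
\end{equation}
As $a\le1/2$, for small $\gamma_n$ this yields
\begin{equation}\label{eq:contract}
\sqrt{\gamma_n/\gamma_m}\,\exp\Big(-a\sum_{t=m}^{n-1}\beta_t\Big)\le2e^{-a\Lambda}.
\end{equation}

Let $\Pi_{t,s}=\prod_{k=t}^{s-1}(\eye-\beta_k\mA)$. By Lemma~\ref{lem:alg}(c), there is $C_1\ge1$, depending only on $\mP$, such that on $H_0$
\begin{equation}\label{eq:Pi}
|\Pi_{t,s}f|\le C_1e^{-a\sum_{k=t}^{s-1}\beta_k}|f|,\qquad\sum_{t=m}^{s-1}\beta_t\|\Pi_{t+1,s}\|\le\frac1a.
\end{equation}
Since $\Pi_{t+1,s}-\Pi_{t,s}=\beta_t\mA\Pi_{t+1,s}$, the map $t\mapsto\Pi_{t,s}$ has total variation at most $C$ on $H_0$. If $\cE_t$ holds for $m\le t<s$, then Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:duh}
z_s=\Pi_{m,s}z_m+\sum_{t=m}^{s-1}\Pi_{t+1,s}\xi_{t+1}+\sum_{t=m}^{s-1}\beta_t\Pi_{t+1,s}\zeta_t.
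\end{equation}

\begin{proposition}\label{prop:III}
There are $\kappa,c,C>0$ with the following property. If $\gamma_nu\le\kappa$ and $\gamma_nu^2\ge1$, then there is $m<n$ with $\gamma_m\le1$ such that, for $v=2u\sqrt{\gamma_n/\gamma_m}$,
\[
\prob(|h_n|>u,\ |h_m|\le v)\le Ce^{-c\gamma_nu^2}.
\]
\end{proposition}

\begin{proof}
Fix $\Lambda$ with $4C_1e^{-a\Lambda}\le1/2$. The hypotheses give $u\ge1/\kappa$ and $\gamma_n\le\kappa^2$. So for small $\kappa$ the estimates above apply to the $\Lambda$-window, and $\gamma_m\le1$. Given $\delta>0$, Azuma's inequality and \eqref{eq:win} show that
\[
\max_{m<s\le n}\Big|\sum_{t=m}^{s-1}\xi_{t+1}\Big|\le\delta u
\]
outside an event of probability $Ce^{-c\delta^2\gamma_nu^2}$. Assume this bound and $|h_m|\le v$. By summation by parts, the middle term of \eqref{eq:duh} is at most $C\delta u$.

Put $R=C_1v+u$, so that $R\le Cu$. We show by induction on $s$ that $|h_s|\le R$ in the window. Suppose that $|h_t|\le R$ for $m\le t<s$. Then $|h_s|\le R+M$. Hence $\gamma_t(1+|h_t|)\le C\kappa\le1/2$ for $m\le t\le s$, if $\kappa$ is small. For these $t$ we have $|z_t-h_t|\le C$ and $|\zeta_t|\le C(1+\kappa u)$. So \eqref{eq:Pi} and \eqref{eq:duh} give
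\[
|h_s|\le C_1e^{-a\sum_{t=m}^{s-1}\beta_t}\,v+C(\delta u+1+\kappa u),
\]
where $C$ does not depend on $\delta$ or $\kappa$. Since $1\le\kappa u$, we can fix $\delta$ and $\kappa$ so that the second term is at most $u/2$. This closes the induction. At $s=n$, the first term is at most $4C_1e^{-a\Lambda}u\le u/2$ by \eqref{eq:contract}. Thus $|h_n|\le u$.
\end{proof}

\subsection{Proofs of the theorems and corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa$ from Proposition~\ref{prop:III}. Apply Proposition~\ref{prop:II} with $\kappa/2$, and fix a suitable $\delta\le\kappa/2$. Apply Proposition~\ref{prop:I} with $\varepsilon=\delta$ to get $n_0$. Let $u_0=\max(1/\delta,Mn_0)$. Call $(n,u)$ \emph{large} if $u\ge u_0$ and $\gamma_nu^2\ge u_0^2$. A large pair falls under one of three cases.
\begin{enumerate}
\item $u>\delta n$. If $u\ge Mn$, then $\prob(|h_n|>u)=0$. Otherwise $n\ge n_0$ and $\gamma_nu^2\le M^2(1+\alpha_n)n$. So Proposition~\ref{prop:I} gives $\prob(|h_n|>u)\le Ce^{-c\gamma_nu^2}$.
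\item $u\le\delta n$ and $\gamma_nu>\kappa$. Then $\beta_nu=\gamma_nu-u/n\ge\kappa/2$, and Proposition~\ref{prop:II} applies. Put $v=2u$.
\item $u\le\delta n$ and $\gamma_nu\le\kappa$. Then Proposition~\ref{prop:III} applies, and $v^2\ge\gamma_mv^2\ge u_0^2$.
\end{enumerate}
In cases 2 and 3 we obtain a large pair $(m,v)$ with $m<n$, $\gamma_mv^2\ge2\gamma_nu^2$ and
\[
\prob(|h_n|>u)\le\prob(|h_m|>v)+Ce^{-c\gamma_nu^2}.
\]
Iterate this. The times decrease strictly, so the iteration ends in case 1. Hence, for large pairs,
\[
\prob(|h_n|>u)\le\sum_{k\ge0}Ce^{-c2^k\gamma_nu^2}\le C'e^{-c\gamma_nu^2}.
\]
If $u\ge u_0$ but $\gamma_nu^2<u_0^2$, the bound is trivial after enlarging $C'$.

Finally, for fixed $n$, the law of $(X_1,\dots,X_n)$ converges as $\alpha\to\infty$ to its law for $\alpha=\infty$. The constants do not depend on $\alpha$, so this case follows too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
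Integrating the tail bound gives $(\E|h_n|^p)^{1/p}\le C_p(1+\gamma_n^{-1/2})$. For the almost sure bound, apply the Borel--Cantelli lemma with $u=u_0+\sqrt{2\log n/(c\gamma_n)}$. Then use \eqref{eq:basic}. Every $\vx_n$ is an interior point, and so is the limit $\vmu$. Hence the closure of $\{\vx_n\}$ is a compact subset of the interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Here $\gamma_n\to0$. Fix $\Lambda$ and use the $\Lambda$-window of the run that produces $\vx_n$. By Theorem~\ref{thm:main}, \eqref{eq:win} and a union bound, the event $\{\max_{m\le t\le n}|h_t|\le\gamma_n^{-3/5}\}$ has probability tending to $1$. On it, $\cE_t$ holds throughout the window for large $n$, and $|\zeta_t|\le C\gamma_n^{-1/5}$. So \eqref{eq:duh} gives
\[
\sqrt{\gamma_n}\,h_n=\sqrt{\gamma_n}\,\Pi_{m,n}z_m+Z_n+o_{\prob}(1),\qquad Z_n=\sqrt{\gamma_n}\sum_{t=m}^{n-1}\Pi_{t+1,n}\xi_{t+1}.
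\]
By \eqref{eq:contract}, \eqref{eq:Pi} and Theorem~\ref{thm:main}, the first term has expected norm at most $Ce^{-a\Lambda}$ for large $n$, where $C$ does not depend on $\Lambda$.

The increments of $Z_n$ are $O(\sqrt{\gamma_n})$. On the event above, their conditional covariance operators sum to
\[
\gamma_n\sum_{t=m}^{n-1}\Pi_{t+1,n}\mU_{X_t}\Pi_{t+1,n}^*+O(\gamma_n^{2/5}).
\]
The number of visits to $i$ during $(t,t']$ is $\mu_i(t'-t+h_{t'}(i)-h_t(i))$. So the partial sums of $\mU_{X_t}-\mU$ over the window are $O(\gamma_n^{-3/5})$. Summation by parts lets us replace $\mU_{X_t}$ by $\mU$, at a further cost of $O(\gamma_n^{2/5})$.

Let $\bar\alpha=\lim\alpha_n/(1+\alpha_n)\in[0,1]$ and $\tau_t=\sum_{k=t+1}^{n-1}\gamma_k$. By \eqref{eq:win}, $\beta_k/\gamma_k\to\bar\alpha$ uniformly in the window. With \eqref{eq:ratio} this gives, uniformly,
\[
\Pi_{t+1,n}=e^{-\bar\alpha\tau_t\mA}+o(1),\qquad\gamma_n=(1+o(1))\,\gamma_te^{-(1-\bar\alpha)\tau_t}.
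\]
The sum of covariances is thus a Riemann sum up to $o(1)$, and it converges in probability to
\[
\int_0^\Lambda e^{-(1-\bar\alpha)\tau}\mS(\bar\alpha\tau)\,d\tau.
\]
Apply the martingale CLT to $Z_n$, and then let $\Lambda\to\infty$. We find that $\sqrt{\gamma_n}h_n$ is asymptotically centred normal, with covariance operator equal to the same integral over $[0,\infty)$.

For any $f$,
\[
\ip f{\sqrt{\gamma_n}h_n}=\sqrt{n(1+\alpha_n)}\,f^T(\vx_n-\vmu).
\]
So $\sqrt{n(1+\alpha_n)}(\vx_n-\vmu)$ has limiting covariance matrix $\mD_{\vmu}$ times that integral. This is $\mV_\infty$ if $\alpha=\infty$. If $\alpha<\infty$, the substitution $\tau=(1+\alpha)s$ shows that it is $(1+\alpha)\mV(\alpha)$. The moments converge because Theorem~\ref{thm:main} bounds every moment of $\sqrt{\gamma_n}|h_n|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Since $\mA\mU+\mU\mA^*=\mU(2\eye-\mP-\mP^*)\mU$, we have
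\[
-\mS'(\tau)=e^{-\tau\mA}\,\mU(2\eye-\mP-\mP^*)\mU\,e^{-\tau\mA^*}.
\]
By \eqref{eq:dir} and $\mU\ne0$, this operator is positive semi-definite and nonzero for $\ip\cdot\cdot$. So $\mD_{\vmu}\mS(\tau)$ decreases strictly in the Loewner order, and by \eqref{eq:V} so does $\mV(\alpha)$. The second claim follows from $\alpha\mV(\alpha)=\mD_{\vmu}\int_0^\infty e^{-\tau/\alpha}\mS(\tau)\,d\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The upper bound is Corollary~\ref{cor:as}. By \eqref{eq:basic}, the lower bound amounts to $\max_{t\in\{n,n+1\}}\E|h_t|^2\ge c(1+1/\gamma_n)$. Since $|h_{n+1}-h_n|\ge1$, this maximum is at least $1/4$. That suffices whenever $\gamma_n$ is bounded below.

It remains to show that $\gamma_n\E|h_n|^2\ge c$ when $\gamma_n$ is small. Otherwise there is a sequence of times, strengths and initial conditions along which $\gamma_n\to0$ and $\gamma_n\E|h_n|^2\to0$. Pass to a subsequence along which the strengths converge in $[0,\infty]$. By Theorem~\ref{thm:clt}, $\sqrt{\gamma_n}h_n$ then has a normal limit. Its covariance is nonzero because $\mU\neq0$, which is a contradiction.
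\end{proof}

\end{document}
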